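\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}

\title{Flat closing for buildings beyond co-compact actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the flat closing theorem for locally finite buildings from co-compact groups to three families of groups that preserve codistances. In particular, a Kac--Moody group over a finite field contains $\ZZ^{2r}$, where $r$ is the dimension of a maximal flat in either of its two buildings, and twin building lattices have quasi-flat rank exactly $2r$. We also show that a non-discrete closed co-compact group need not contain a discrete copy of $\ZZ^2$, so the conclusion `compact--by--$\ZZ^d$' is optimal.
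\end{abstract}

\section{Introduction}

By a theorem of Prasad and Raghunathan~\cite{PR72}, every lattice in a semi-simple real Lie group of rank $r$ contains a copy of $\ZZ^r$. Their proof first finds a regular element in the lattice and then shows that the flat of this element closes up. For uniform lattices the second step is automatic. For non-uniform lattices it is the main difficulty, and the element has to be chosen with care. The same happens in buildings: the matrix $\mathrm{diag}(t,t^{-1})\in \mathrm{SL}_2(\FF_q[t,t^{-1}])$ is hyperbolic on both Bruhat--Tits trees, yet its flat runs into the cusp.

In the language of $\CAT(0)$ spaces, the uniform case leads to a question of Gromov~\cite[Section 6.$B_3$]{Gro93}.

\begin{definition}
A \textbf{$d$--flat} of a $\CAT(0)$ space is a subspace isometric to $\RR^d$. Given a group of isometries, a flat is \textbf{periodic} if its stabilizer is co-compact on it. Flats of a building are taken in its Davis realization. We call an action of a locally compact group on a locally finite building \textbf{proper} if it is type-preserving and chamber stabilizers are compact and open. For instance, closed type-preserving subgroups of $\Aut(\Delta)$ act properly on $\Delta$.
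\end{definition}

\begin{problem}[The flat closing problem]
If a discrete group acts geometrically on a proper $\CAT(0)$ space with a $d$--flat, must it contain $\ZZ^d$?
\end{problem}

Martelli~\cite{Mar25} has shown that the answer is negative in general. It is positive for Coxeter groups (Caprace--Haglund~\cite{CH09}), and Caprace--Zadnik~\cite{CZ13} obtain $\ZZ^d$ for geodesically complete products of $d$ factors. The closest result to ours is due to Ciobotaru~\cite{Cio14}: a closed, type-preserving, \emph{co-compact} group of automorphisms of a locally finite building contains a compact--by--$\ZZ^d$ subgroup, where $d$ is the dimension of a maximal flat.

This covers the uniform half of the Prasad--Raghunathan theorem. It says nothing about the main non-linear examples of non-uniform lattices, namely Kac--Moody groups over finite fields and their Borel subgroups. The cusps of these groups are described by the following notion (compare \cite{DMV12}).

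\begin{definition}\label{def:cod}
A \textbf{codistance} on a building $\Delta$ of type $(W,S)$ is a map $f\colon\Ch(\Delta)\to W$ with the following property. For each $s\in S$ and each $s$--panel $P$ there is $w\in W$, with $\ell(sw)>\ell(w)$, such that $f$ equals $sw$ at exactly one chamber of $P$ and equals $w$ at all the others.

Let $\Delta_\pm$ be buildings of types $(W_\pm,S_\pm)$. A \textbf{family of codistances} is a map
$$f\colon \Ch(\Delta_+)\times\Ch(\Delta_-)\to W_+$$
such that $f(\cdot,b)$ is a codistance for each $b$. It is a \textbf{twinning} if moreover the two types agree and $f(a,\cdot)^{-1}$ is a codistance for each $a$.
\end{definition}

Our main result asks for co-compactness only on the set $f^{-1}(1)$.

\begin{theorem}[See Theorem~\ref{thm:bounded}]\label{thm:main}
Let $G$ act properly on a locally finite building $\Delta=\Delta_+\times\Delta_-$ of finite rank, with $\Delta_+$ thick. Suppose that $G$ preserves a family of codistances $f$ and has finitely many orbits on $f^{-1}(1)$. Assume one of the following:
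\begin{enumerate}[\rm(a)]
\item $\Delta_+$ is Euclidean;
\item $f(a,b)$ does not depend on $b$;
\item $f$ is a twinning and $\Delta_-$ is thick too.
\end{enumerate}
Let $d$ be the maximal dimension of a flat of $\Delta$. Then $G$ has a closed compact--by--$\ZZ^d$ subgroup which stabilizes a $d$--flat and is co-compact on it.
\end{theorem}

When $\Delta_+$ is a single chamber, this is the theorem of \cite{Cio14}. When $W_+$ is infinite, the action is never co-compact, since $f$ is invariant and takes infinitely many values. No Moufang property, linearity or finiteness of covolume is assumed. Thickness cannot be dropped, as the diagonal action of $W$ on a thin twin building shows.

Case (c) applies to Kac--Moody groups and case (b) to their Borel subgroups. In case (a) nothing is required of the way $f(\cdot,b)$ varies with $b$. So it applies, for example, to an HNN extension of an affine Borel lattice along any type-preserving element of its commensurator, with $\Delta_-$ the subdivided Bass--Serre tree.

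For twin building lattices, Caprace and R\'emy~\cite[Corollary~3.4]{CR10} proved that the quasi-flat rank lies between $r$ and $2r$, where $r$ is the dimension of a maximal flat of $\Delta_\pm$. We obtain the exact value.

\begin{corollary}\label{cor:KM}
Let $\Gamma$ be a Kac--Moody group over a finite field, or any discrete group acting properly on a thick, locally finite twin building of finite rank with finitely many orbits of opposite pairs. Then $\Gamma$ contains $\ZZ^{2r}$ but not $\ZZ^{2r+1}$, and the stabilizer of any chamber of $\Delta_-$ contains $\ZZ^r$. If $\Gamma$ is a twin building lattice in the sense of \cite{CR10}, its quasi-flat rank is $2r$.
\end{corollary}

One may also hope to remove the compact kernel from the conclusion. This is impossible, even for co-compact groups.

\begin{theorem}[See Section~\ref{sec:sharp}]\label{thm:noZ2}
For each $d\geq2$, some product of $d$ thick regular trees admits a closed, type-preserving, co-compact group of automorphisms with no discrete subgroup isomorphic to $\ZZ^2$. For $d=2$ the group can be chosen unimodular and without fixed point at infinity.
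\end{theorem}

The proof of Theorem~\ref{thm:main} keeps the two steps of Prasad and Raghunathan. We show that the flat of a regular element is periodic as soon as it is bounded modulo $G$, and then we construct a regular element with bounded flat. In affine factors we choose a translation type that cannot occur deep in a cusp. In non-affine twinned factors we instead build the flat directly, from two galleries that bounce between walls.

The full analogue of the Prasad--Raghunathan theorem would treat every group of finite covolume. We do not prove that statement; see Remark~\ref{rem:open}.

\section{Preliminaries}

Our reference for buildings is \cite{AB08}. All Coxeter systems have finite rank. We write $\delta$ for the Weyl distance, $\dist=\ell\circ\delta$ for the gallery distance and $\leq$ for the Bruhat order. Consecutive chambers of a gallery are distinct. We identify $W$ with the chamber set of its Coxeter complex, so that a root $h$ is a subset of $W$ with complement $-h$. A building is \textbf{Euclidean} if all its irreducible factors are of affine type.

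An element $x\in W$ is \textbf{straight} if $\ell(x^n)=n\ell(x)$ for all $n\geq1$. In that case, any sequence of chambers with $\delta(c_n,c_{n+1})=x$ satisfies $\delta(c_m,c_n)=x^{n-m}$.

An irreducible affine group $W=\Lambda\rtimes W_0$ acts on a Euclidean vector space $V$, whose origin is a special vertex of the fundamental alcove. The translation $t_\lambda$, for $\lambda\in\Lambda$, is straight, and its length depends only on $W_0\lambda$. It is \textbf{regular} if $\lambda$ is parallel to no wall.

We use the following two known results.

\begin{proposition}[See {\cite[Theorem~E]{CH09}} and {\cite[Theorem~6.8.3]{Kra09}}]\label{prop:rank}
For a subset $J\subset S$ whose irreducible components $J_1,\dots,J_k$ are all non-spherical, put $d(J)=\sum d_i$, where $d_i=|J_i|-1$ if $J_i$ is affine and $d_i=1$ otherwise. The maximal dimension of a flat in a building of type $(W,S)$ is the maximum of $d(J)$.
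\end{proposition}

\begin{proposition}[See {\cite[Theorem~14]{CR09}}]\label{prop:triple}
An irreducible Coxeter system which is neither spherical nor affine has three pairwise disjoint roots.
\end{proposition}

The next lemma collects standard properties of codistances. Part (iii) expresses the familiar fact that galleries fold in one direction only (compare \cite{GR08}).

\begin{lemma}\label{lem:cod}
Let $f$ be a codistance, let $a$ be a chamber and put $w=f(a)$.
\begin{enumerate}[\rm(i)]
\item For $s\in S$, some $a'$ with $\delta(a,a')=s$ has $f(a')=sw$. If $sw>w$ and the building is thick, another such $a'$ has $f(a')=w$.
\item There is a chamber $z$ with $f(z)=1$ and $\delta(a,z)=w$.
\item For every chamber $a'$ we have $f(a')\leq\delta(a',a)\,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition. For (ii), follow a gallery from $a$ whose type is a reduced word of $w$.

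For (iii), we induct on $\dist(a',a)$. Write $\delta(a',a)=xs$ with $xs>x$, and let $a''$ satisfy $\delta(a',a'')=x$ and $\delta(a'',a)=s$. By induction $f(a')\leq xf(a'')$, which suffices if $f(a'')=sw$. Otherwise $f(a'')=w$ and $sw>w$. In the linear root system, $\beta=x\alpha_s$ and $(xw)^{-1}\beta=w^{-1}\alpha_s$ are then both positive. Hence $xw<s_\beta xw=xsw$.
\end{proof}

\begin{definition}
A \textbf{height} on $W$ is a function $\phi\colon W\to\RR$ which is non-decreasing for the Bruhat order and satisfies $\phi(1)=0$ and $\phi(vw)\leq\phi(v)+\phi(w)$. The length $\ell$ is an example.
\end{definition}

\begin{lemma}\label{lem:lip}
Let $G$ and $f$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[\rm(i)]
\item A set of chambers on which $f$ takes finitely many values meets finitely many $G$--orbits.
\item For each height $\phi$ on $W_+$ there is a constant $C$ such that, for all $a,b,b'$,
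$$|\phi(f(a,b))-\phi(f(a,b'))|\leq C\dist(b,b').$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cod}(ii), a set as in (i) lies within bounded distance of $f^{-1}(1)$. Local finiteness gives (i).

In the same way, $f(z,b')$ ranges over a finite set $B$ when $f(z,b)=1$ and $b'$ is adjacent to $b$. Given $a$ and adjacent chambers $b,b'$, choose $z$ with $f(z,b)=1$ and $\delta(a,z)=f(a,b)$. Lemma~\ref{lem:cod}(iii) gives $f(a,b')\leq f(a,b)f(z,b')$. So (ii) holds with $C=\max_B\phi$.
\end{proof}

\section{The proof of the main theorem}

We first work with a locally finite building $\Delta=\Delta_1\times\dots\times\Delta_k$ whose factors have irreducible, non-spherical types $(W_i,S_i)$. The group $G$ acts properly on $\Delta$, and hence acts on each factor. Subscripts denote components. The general case is reduced to this one at the end of the section.

\begin{definition}
An element $x=(x_i)\in W$ is \textbf{regular} if each $x_i$ is straight and non-trivial, and is a regular translation when $W_i$ is affine. An element $\gamma\in G$ is \textbf{regular at} a chamber $c$ if $x=\delta(c,\gamma c)$ is regular.
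\end{definition}

To such a pair we attach a set of chambers $M=\prod M_i$, which plays the role of the flat of $\gamma$. If $W_i$ is not affine, put $M_i=\{\gamma^nc_i\mid n\in\ZZ\}$.

If $W_i$ is affine, the chambers $\gamma^nc_i$ form an isometric copy of $\langle x_i\rangle$, so they lie in an apartment $M_i$ by \cite[Theorem~5.73]{AB08}. Identify $M_i$ with $W_i$ so that $c_i=1$. As $x_i$ is regular, no root contains a set of the form $\{x_i^nw\mid n\in\ZZ\}$. Thus $M_i$ is the convex hull of each such set. In particular, $\gamma$ preserves $M_i$ and acts on it as left multiplication by $x_i$. Note that $\dist(c',\gamma c')=\ell(x)$ for all $c'\in M$.

Our first step is to show that $M$ is periodic if it is bounded modulo $G$. The centralizer of $\gamma$ is too small for this purpose (see Remark~\ref{rem:cent}). We use instead the following lemma, which is a form of Willis' tidying argument (compare \cite{Wil94,CRW14}). Call $(\gamma^nc)_{n\in\ZZ}$ the \textbf{track} of $(\gamma,c)$, and let $G$ act termwise on sequences of chambers.

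\begin{lemma}\label{lem:track}
For a fixed chamber $c$, the $G$--orbit of the track of $(\gamma,c)$ is a locally constant function of $\gamma\in G$.
\end{lemma}

\begin{proof}
Put $c^n=\gamma^nc$, and let $U_j$ be the pointwise stabilizer of $c^{-j},\dots,c^0$. The finite sets $U_jc^1$ decrease with $j$, so they are constant from some index $j_0$ on. Let $\gamma'$ agree with $\gamma$ on $c^{-j_0},\dots,c^0$, which is an open condition. Put $e^n=\gamma'^nc$. Then $e^n=c^n$ for $-j_0\leq n\leq1$.

We claim that for each $j\geq j_0$ some $g_j\in G$ maps $c^n$ to $e^n$ for $-j\leq n\leq1$. Take $g_{j_0}=1$. Given $g_j$, the element $h=\gamma'^{-1}g_j\gamma$ maps $c^n$ to $e^n$ for $-j-1\leq n\leq0$. In particular $h\in U_{j_0}$, so $h^{-1}c^1=uc^1$ for some $u\in U_{j+1}$. Then $g_{j+1}=hu$ is as required.

For $m\geq j_0$, the element $\gamma'^mg_{2m}\gamma^{-m}$ maps $c^n$ to $e^n$ whenever $|n|\leq m$. These elements lie in the compact stabilizer of $c$. Any accumulation point maps the track of $(\gamma,c)$ to that of $(\gamma',c)$.
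\end{proof}

\begin{proposition}\label{prop:closing}
Let $\gamma$ be regular at $c$, and suppose that $M$ meets only finitely many $G$--orbits. Then $G$ has a closed compact--by--$\ZZ^{d(S)}$ subgroup $L$ which preserves $M$ and has finitely many orbits on it.
\end{proposition}

\begin{proof}
Let $L$ be the closed subgroup of those $g\in G$ which preserve $M$ and whose action on $M$ commutes with that of $\gamma$.

If $W_i$ is affine, then $g\in L$ acts on $M_i$ as an element of $W_i$ commuting with the regular translation $x_i$. Such an element is a translation. Otherwise $g$ acts on $M_i\cong\ZZ$ as a shift. Hence $L$ acts on $M$ through a group $A\cong\ZZ^{d(S)}$ which acts freely on $M$. The kernel of $L\to A$ is the compact group $L\cap G_c$. It remains to show that $L$ has finitely many orbits on $M$, for then its image has finite index in $A$.

Let $\Phi$ be a finite set of chambers with $M\subset G\Phi$. If $c'\in M$ and $gc'=e\in\Phi$, then $g$ maps the track of $(\gamma,c')$ to that of $(g\gamma g^{-1},e)$. Moreover, $g\gamma g^{-1}$ lies in the compact set $\{h\in G\mid \dist(e,he)\leq\ell(x)\}$. By Lemma~\ref{lem:track}, the tracks of $(\gamma,c')$ with $c'\in M$ fall into finitely many $G$--orbits.

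Finally, suppose that $g\gamma^nc'=\gamma^nc''$ for all $n$, where $c',c''\in M$. Then $g$ preserves each $M_i$, because $M_i$ is either the $\langle\gamma\rangle$--orbit of any of its chambers or the convex hull of that orbit. The maps $g\gamma$ and $\gamma g$ agree on the orbit of $c'_i$. They therefore agree on $M_i$, since an isometry of an apartment is determined by the image of one chamber. Thus $g\in L$, which completes the proof.
\end{proof}

Our second step concerns affine factors. Far from $f^{-1}(1)$, a generic line loses height at a definite rate in one of its two directions. This is reminiscent of Harder's reduction theory~\cite{Har69}, and it replaces the hyper-regularity of \cite{PR72}.

\begin{lemma}\label{lem:affine}
Let $(W,S)$ be irreducible affine. There are heights $\phi_1,\dots,\phi_r$, a regular translation $t_\lambda$, a constant $\varepsilon>0$ and finite sets $F_n\subset W$, for $n\geq1$, with the following property. Let $f$ be a codistance on a building of type $(W,S)$. Let $a,a^+,a^-$ be chambers with $f(a)\notin F_n$ and $\delta(a^\pm,a)=t_{\pm n\mu}$, where $\mu\in W_0\lambda$. Then, for some $j$ and some choice of sign,
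$$\phi_j(f(a^\pm))\leq\phi_j(f(a))-\varepsilon n.$$
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_r$ be the unit vectors spanning the extremal rays of a Weyl chamber of $W_0$. Put
$$N_j(v)=\max_{u\in W_0}\langle u\omega_j,v\rangle,\qquad \phi_j(w)=N_j(w(0)).$$
The function $N_j$ is $W_0$--invariant, convex and subadditive. Hence $\phi_j$ is subadditive.

To see that $\phi_j$ is monotone, let $t$ be a reflection with $w<tw$. Write its wall as $\{\langle e,\cdot\rangle=\kappa\}$, where $|e|=1$ and both $0$ and $w(0)$ lie in $\{\langle e,\cdot\rangle\leq\kappa\}$. Then $\kappa\geq0$, and $z=tw(0)$ satisfies $\langle e,z\rangle=\kappa+\theta$ with $\theta\geq0$. The linear part of $t$ maps $z$ to $z-2(\kappa+\theta)e$, and $w(0)=z-2\theta e$ lies between these two points. So $\phi_j(w)\leq\phi_j(tw)$, and $\phi_j$ is a height.

Choose $\lambda\in\Lambda$ outside finitely many hyperplanes, so that $t_\lambda$ is regular and
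$$\varepsilon:=\min_{u\in W_0,\ j}|\langle u\omega_j,\lambda\rangle|>0.$$
Choose $\eta>0$ such that $\langle\omega,\omega'\rangle\leq1-\eta$ for distinct $\omega,\omega'$ in any one orbit $W_0\omega_j$. Let $F_n$ be the set of $w$ with $\eta|w(0)|<2nr|\lambda|$.

Put $\nu=f(a)(0)$ and write $\nu=\sum_l c_l\,u\omega_l$, with $u\in W_0$ and $c_l\geq0$. Pick $j$ with $c_j\geq|\nu|/r$ and put $\omega=u\omega_j$. Let $\omega'\in W_0\omega\setminus\{\omega\}$. For each $l$ we have $\langle\omega-\omega',u\omega_l\rangle\geq0$, since $\omega$ and $u\omega_l$ lie in a common closed Weyl chamber. Hence
$$\langle\omega-\omega',\nu\rangle\geq\eta c_j\geq2n|\lambda|.$$
It follows that $N_j(\nu+v)=\langle\omega,\nu+v\rangle$ whenever $|v|\leq n|\lambda|$. By Lemma~\ref{lem:cod}(iii),
$$\phi_j(f(a^\pm))\leq N_j(\nu\pm n\mu)=\phi_j(f(a))\pm n\langle\omega,\mu\rangle .$$
As $|\langle\omega,\mu\rangle|\geq\varepsilon$, one of the two signs works.
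\end{proof}

Our third step treats non-affine factors. We construct a closed folded gallery in $W$, together with a translate of it that meets none of the same walls.

\begin{lemma}\label{lem:bounce}
Let $(W,S)$ be irreducible, non-spherical and non-affine. There are a straight element $x\neq1$ with a reduced word $(s_1,\dots,s_m)$, an element $g\in W$, and elements $p_0,\dots,p_m\in W$ with $p_0=p_m=1$ and $p_j\in\{p_{j-1},p_{j-1}s_j\}$, such that the reflections $\rho_j=p_js_jp_j^{-1}$ satisfy:
\begin{enumerate}[\rm(i)]
\item if $p_j=p_{j-1}$, then $p_j$, $g$ and $g^{-1}$ lie on the same side of the wall of $\rho_j$;
\item $\rho_j\neq g\rho_kg^{-1}$ for all $j,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_1,h_2,h_3$ be pairwise disjoint roots, given by Proposition~\ref{prop:triple}, with reflections $r_1,r_2,r_3$. No two of them are opposite. Let $e_0,\dots,e_D$ be a shortest gallery from $h_1$ to $h_2$, of type $(t_1,\dots,t_D)$. Then $D\geq2$, the chambers $e_1,\dots,e_{D-1}$ lie outside $h_1\cup h_2$, and $e_0=r_1e_1$, $e_D=r_2e_{D-1}$. Moreover $e_1\notin h_3$, for otherwise $h_3=-h_1$. After translating, we may assume that $e_1=1$. Put $m=2D-2$ and
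\begin{align*}
(s_1,\dots,s_m)&=(t_2,\dots,t_{D-1},t_D,t_{D-1},\dots,t_2,t_1),\\
(p_0,\dots,p_m)&=(e_1,\dots,e_{D-1},e_{D-1},\dots,e_1,e_1).
\end{align*}
Then $x:=s_1\cdots s_m=r_2r_1$. We have $p_j=p_{j-1}$ for exactly two indices, and for these $\rho_j$ is $r_2$ or $r_1$.

Define roots by $k_0=-h_1$, $k_1=h_2$ and $k_{i+2}=xk_i$. Since $k_2=r_2h_1\subset r_2(-h_2)=k_1\subset k_0$, these roots are nested. The distance from $-k_i$ to $k_{i+1}$ equals $D$ for $i=0,1$, and hence for all $i$. Consider a gallery from $e_0\in-k_0$ to $x^n\in k_{2n}$, and let $j_i$ be the time at which it first enters $k_i$. Then $j_0\geq1$ and $j_{i+1}-j_i\geq D-1$. So its length is at least $1+nm$, and $\ell(x^n)\geq nm$. Thus our word is reduced and $x$ is straight.

Consequently, the bi-infinite gallery through the chambers $x^n$ whose type repeats $(s_1,\dots,s_m)$ is minimal. It is $x$--invariant and contains $e_0,\dots,e_D$, so it crosses the wall of each $\rho_j$, and does so only once. Therefore no non-trivial power of $x$ commutes with $\rho_j$. The centralizer $C_j$ of $\rho_j$ in $W'=\langle r_1,r_2,r_3\rangle$ thus has infinite index.

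Let $E\subset W'$ consist of the products of $r_1,r_2,r_3$ which begin and end with $r_3$ and have no two equal consecutive letters. For $i\neq i'$ we have $r_i(-h_i)=h_i\subset-h_{i'}$. So each $g\in E$ maps $-h_3$ into $h_3$. As $1\in-h_3$ and $E=E^{-1}$, both $g$ and $g^{-1}$ lie in $h_3$, hence outside $h_1\cup h_2$. This proves (i) for every $g\in E$.

If (ii) failed for every $g\in E$, then $E$ would be covered by finitely many left cosets of the groups $C_k$. Since $W'=\{1,r_3\}\,E\,\{1,r_3\}$, the group $W'$ would be a finite union of cosets of subgroups of infinite index. This contradicts B.~H.~Neumann's lemma~\cite{Neu54}.
\end{proof}

Keep these data, and let $f$ be a twinning of thick buildings of type $(W,S)$. We say that there is a \textbf{step} from $(a,b)$ to $(a',b')$ if there are galleries $a=a^0,\dots,a^m=a'$ and $b=b^0,\dots,b^m=b'$, both of type $(s_1,\dots,s_m)$, such that
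$$f(a,b^k)=gp_k\quad\text{and}\quad f(a^j,b')=p_j^{-1}g\qquad(0\leq j,k\leq m).$$
In that case $f(a,b)=f(a',b')=g$ and $\delta(a,a')=\delta(b,b')=x$.

\begin{lemma}\label{lem:steps}
There is a step from every pair $(a,b)$ with $f(a,b)=g$. If $(a_n,b_n)_{n\in\ZZ}$ is a sequence with a step from each term to the next, then $f(a_n,b_{n'})=g$ for all $n,n'$.
\end{lemma}

\begin{proof}
We build first $(b^k)$ and then $(a^j)$, using Lemma~\ref{lem:cod}(i). The only thing to check is that the value of $f$ may stay constant when $p_j=p_{j-1}$. This requires $gp_js_j>gp_j$ for the first gallery and $s_jp_j^{-1}g>p_j^{-1}g$ for the second. These inequalities say that the wall of $\rho_j$ separates $p_j$ neither from $g^{-1}$ nor from $g$, which is Lemma~\ref{lem:bounce}(i).

For the second assertion, concatenate the steps into galleries $(a^j)_{j\in\ZZ}$ and $(b^k)_{k\in\ZZ}$, and extend $s_j,p_j,\rho_j$ periodically. The formula
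\begin{equation}\label{eq:grid}
f(a^j,b^k)=p_j^{-1}gp_k
\end{equation}
holds along a monotone staircase in $\ZZ^2$, on which both coordinates take all integer values. It thus suffices to show that if \eqref{eq:grid} holds at three corners of a square $\{j-1,j\}\times\{k-1,k\}$, then it holds at the fourth.

Put $s=s_j$ and $t=s_k$. Let $w$ be the value of $f$ at the corner opposite to the fourth one. The values at the other two corners are $s^\alpha w$ and $wt^\beta$ with $\alpha,\beta\in\{0,1\}$, and \eqref{eq:grid} predicts $s^\alpha wt^\beta$ at the fourth. An equality $sw=wt$ would mean $\rho_j=g\rho_kg^{-1}$, contrary to Lemma~\ref{lem:bounce}(ii). So $w,sw,wt,swt$ are distinct, and the fourth value lies in
$$\{s^\alpha w,\ s^\alpha wt\}\cap\{wt^\beta,\ swt^\beta\}=\{s^\alpha wt^\beta\}.\qedhere$$
\end{proof}

We can now produce the regular element. As in \cite{CC15,Cio14}, it comes from the pigeonhole principle along a line; here the line must be chosen with care.

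\begin{theorem}\label{thm:bounded}
In the setting of Theorem~\ref{thm:main}, suppose that $\Delta$ has no spherical irreducible factor. Then some $\gamma\in G$ is regular at some chamber, and the associated set $M$ meets only finitely many $G$--orbits.
\end{theorem}

\begin{proof}
Let $I_\pm$ index the irreducible factors of $\Delta_\pm$, and write $f=(f_i)_{i\in I_+}$. Changing $a$ in one factor changes only the corresponding component of $f$. So $f_i(a,b)$ depends only on $a_i$ and $b$, and is a codistance in $a_i$. In case (c) we identify $I_+$ with $I_-$. Then $f_i$ depends only on $(a_i,b_i)$, and is a twinning.

\medskip\noindent\emph{Choice of the types.}
For $i\in I_-$, let $y_i$ be a regular translation if $W_i$ is affine, and the straight element of Lemma~\ref{lem:bounce} otherwise. Put $y=(y_i)$.

For affine $i\in I_+$, take $\phi_{i,j}$, $\lambda_i$ and $\varepsilon_i$ from Lemma~\ref{lem:affine}. The functions $w\mapsto\phi_{i,j}(w_i)$ and $w\mapsto\ell(w_i)$ are heights on $W_+$. Let $C$ be a constant for which Lemma~\ref{lem:lip}(ii) holds for all of them. Fix an integer $N\geq1$ with
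\begin{equation}\label{eq:N}
N\geq C\ell(y)\quad\text{and}\quad \varepsilon_iN>C\ell(y)\ \text{ for all affine } i\in I_+.
\end{equation}
Put $x_i=t_{N\lambda_i}$ for affine $i\in I_+$. For the other $i\in I_+$, let $x_i$ be the straight element of Lemma~\ref{lem:bounce}; in case (c) we take $x_i=y_i$. Put $x=(x_i)$.

Finally, define $w^*\in W_+$ as follows. In case (c) and for non-affine $i$, let $w_i^*$ be the element $g$ of Lemma~\ref{lem:bounce}. In all other cases let $w_i^*=1$.

\medskip\noindent\emph{Construction of $\gamma$.}
We construct chambers $(a^n,b^n)$, for $n\geq0$, with
$$f(a^n,b^n)=w^*,\qquad\delta(a^n,a^{n+1})=x,\qquad\delta(b^n,b^{n+1})=y.$$
A first term exists because codistances are surjective, by Lemma~\ref{lem:cod}(i) and (ii). Suppose that $(a^n,b^n)$ is given. In case (c), obtain the non-affine components of $(a^{n+1},b^{n+1})$ by taking a step, as in Lemma~\ref{lem:steps}. Choose all remaining components $b_i^{n+1}$ arbitrarily, at Weyl distance $y_i$ from $b_i^n$.

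For each remaining $i\in I_+$, start at $a_i^n$ and follow a reduced word of $x_i$. At each letter $s$, use Lemma~\ref{lem:cod}(i) to replace the current value $w$ of $f_i(\cdot,b^{n+1})$ by the shorter of $w$ and $sw$. Let $a_i^{n+1}$ be the endpoint. We claim that the final value is $1$.

If $i$ is not affine, we are in case (b), and the value is $1$ throughout. If $i$ is affine, the initial value has length at most $C\ell(y)\leq N$. Take the reduced word of $x_i$ to consist of $N$ copies of a reduced word of $t_{\lambda_i}$. Each copy contains every letter of $S_i$, because proper standard parabolic subgroups of $W_i$ are finite. So each copy lowers the length of the current value, unless that value is already $1$. This proves the claim.

By Lemma~\ref{lem:lip}(i), two terms of the sequence lie in the same orbit. After renumbering, $\gamma(a^0,b^0)=(a^n,b^n)$ for some $\gamma\in G$ and some $n\geq1$. The Weyl distance between these two chambers is $(x^n,y^n)$, so $\gamma$ is regular at $(a^0,b^0)$. Let $M=M_+\times M_-$ be the associated set.

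\medskip\noindent\emph{Boundedness.}
By Lemma~\ref{lem:lip}(i), it is enough to show that each $f_i$ takes finitely many values on $M$.

Let $i$ be non-affine. In case (b), invariance gives $f_i(\gamma^ja^0,b)=f_i(\gamma^ja^0,\gamma^jb^0)=1$ for all $j$ and $b$. In case (c), the $\langle\gamma\rangle$--translates of the first $n$ steps form a bi-infinite sequence of steps. Lemma~\ref{lem:steps} then gives $f_i(\gamma^ja^0,\gamma^kb^0)=w_i^*$ for all $j,k$. In both cases $f_i$ is constant on $M$.

Let $i$ be affine and let $(a,b)\in M$. Then $\delta(\gamma^{\pm1}a_i,a_i)=t_{\pm nN\mu}$ for some $\mu$ in the orbit of $\lambda_i$ under the finite Weyl group. Suppose that $f_i(a,b)$ lies outside the finite set $F_{nN}$ of Lemma~\ref{lem:affine}. Then, for some $j$ and some sign,
$$\phi_{i,j}(f_i(\gamma^{\pm1}a,b))\leq\phi_{i,j}(f_i(a,b))-\varepsilon_inN.$$
On the other hand, $f_i(\gamma^{\pm1}a,b)=f_i(a,\gamma^{\mp1}b)$ and $\dist(b,\gamma^{\mp1}b)=n\ell(y)$. By Lemma~\ref{lem:lip}(ii),
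$$\phi_{i,j}(f_i(\gamma^{\pm1}a,b))\geq\phi_{i,j}(f_i(a,b))-Cn\ell(y).$$
This contradicts \eqref{eq:N}. Hence $f_i(M)\subset F_{nN}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $J_\pm\subset S_\pm$ attaining the maximum in Proposition~\ref{prop:rank}. We take $J_+=S_+$ in case (a) and $J_+=J_-$ in case (c). Then $J=J_+\sqcup J_-$ satisfies $d(J)=d$. Let $R$ be the $J$--residue of some chamber in $f^{-1}(1)$. In each of the three cases, $f$ maps $R$ into $W_{J_+}$ and restricts to a family of codistances of the same kind.

An element of $G$ which maps one chamber of $R$ into $R$ stabilizes $R$. So the open subgroup $G_R$ acts properly on $R$, with finitely many orbits on $R\cap f^{-1}(1)$. Theorem~\ref{thm:bounded} and Proposition~\ref{prop:closing} now give a closed subgroup $L\leq G_R$ and a compact normal subgroup $K\leq L$ with $L/K\cong\ZZ^d$.

The fixed point set of $K$ in the Davis realization of $\Delta$ is non-empty, closed and convex. The group $L/K$ acts properly on it. It acts by semi-simple isometries, because cellular isometries of a complex with finitely many shapes are semi-simple~\cite{Bri99}. The Flat Torus Theorem~\cite[Theorem~II.7.1]{BH99} provides an $L$--invariant $d$--flat on which $L$ is co-compact.
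\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KM}]
A Kac--Moody group over a finite field acts on a thick, locally finite twin building. The action is transitive on opposite pairs, and pairs of chambers have finite stabilizers (see \cite{AB08,CR09}).

A finite--by--$\ZZ^d$ group contains $\ZZ^d$ with finite index. So case (c) of Theorem~\ref{thm:main} gives $\ZZ^{2r}\leq\Gamma$, and the Flat Torus Theorem excludes $\ZZ^{2r+1}$. For a chamber $b$ of $\Delta_-$, apply case (b) to the action of $\Gamma_b$ on $\Delta_+$, with the codistance $f(\cdot,b)$ and a trivial second factor. This gives $\ZZ^r\leq\Gamma_b$.

Our copy of $\ZZ^{2r}$ acts geometrically on a flat, so it is undistorted when $\Gamma$ is finitely generated. The quasi-flat rank is thus at least $2r$. For twin building lattices it is at most $2r$, by \cite[Corollary~3.4]{CR10}.
\end{proof}

\section{The limits of the main theorem}\label{sec:sharp}

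\begin{proof}[Proof of Theorem~\ref{thm:noZ2}]
Fix a prime $p$. For a column vector $z\in\ZZ^d$ and a matrix $m\in M_d(\ZZ_p)$, put
$$u(z,m)=\begin{pmatrix}I_d&z&m\\0&1&z^{\mathsf T}\\0&0&I_d\end{pmatrix}\in\mathrm{GL}_{2d+1}(\ZZ_p).$$
These matrices form a group $H$, which we topologize as $\ZZ^d\times M_d(\ZZ_p)$ with $\ZZ^d$ discrete. If $u(z,m)$ and $u(z',m')$ commute, then $zz'^{\mathsf T}=z'z^{\mathsf T}$, so $z$ and $z'$ are linearly dependent.

Let $E=\QQ_p^{2d+1}$ and $E_0=\ZZ_p^{2d+1}$. The cosets $v+p^kE_0$ are the vertices of a thick regular tree $T$. Let $G=E^d\rtimes H$, where $u(z,m)$ acts on the $i$th copy of $E$ as $p^{2z_i}u(z,m)$. Then $G$ acts on $T^d$ faithfully, properly and co-compactly, so it is a closed type-preserving subgroup of $\Aut(T^d)$.

The kernel of $G\to\ZZ^d$ is the union of the compact groups $(p^{-k}E_0)^d\rtimes M_d(\ZZ_p)$. A discrete copy of $\ZZ^2$ would meet this kernel trivially and so would inject into $\ZZ^d$. This is impossible, since commuting elements have linearly dependent images.

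For the unimodular example, let $k=\FF_p(\!(t)\!)$. The group of continuous automorphisms of $k$ contains every finitely generated pro-$p$ group~\cite{Cam97}, and hence a free group $F$ of rank two. Give $F$ the discrete topology and put $G=\PSL_2(k)\rtimes F$. This group acts on the Bruhat--Tits tree $T$ of $\PSL_2(k)$. Through $F$, it also acts on the universal cover $T'$ of the graph with two vertices joined by three edges. The action on $T\times T'$ is faithful, proper and co-compact, and it fixes no end of either tree. The group $G$ is unimodular, because $\PSL_2(k)$ is unimodular and $F$ normalizes one of its compact open subgroups.

Suppose that $A\cong\ZZ^2$ is discrete in $G$. Its image in $F$ is cyclic, so there is an element $1\neq a\in A\cap\PSL_2(k)$. By discreteness $a$ is hyperbolic on $T$, so $\tau=\mathrm{tr}(a)^2$ satisfies $|\tau|>1$. Any $(g,\sigma)\in A$ commutes with $a$, whence $\sigma(\tau)=\tau$. Then $\sigma$ fixes the subfield $\FF_p(\!(\tau^{-1})\!)$, over which $k$ is finite. So $\sigma$ has finite order, and is therefore trivial. Thus $A\leq\PSL_2(k)$, and $A$ acts freely on $T$. This is absurd, since $\ZZ^2$ is not free.
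\end{proof}

\begin{remark}\label{rem:cent}
In the first example, the centralizer of a regular element translates its $d$--flat in one direction only. So Ruane's theorem~\cite{Rua01}, that the centralizer of a hyperbolic element is co-compact on its minimal set, does not extend to non-discrete groups. Such an extension is invoked in the last step of \cite{Cio14}. Proposition~\ref{prop:closing} replaces that step, and the main theorem of \cite{Cio14} holds as stated.
\end{remark}

\begin{remark}\label{rem:open}
Suppose that $G$ acts properly on $\Delta$ with finite covolume. That is, $G$ is unimodular, and the weights $\mathrm{vol}(G_c)^{-1}$ have finite sum over $G\backslash\Ch(\Delta)$. Assume, as in Section~3, that $\Delta$ has no spherical factor. For $s\in S$, jumping to a uniformly chosen other chamber of the same $s$--panel defines a Markov chain on $G\backslash\Ch(\Delta)$ which preserves these weights. Compose these chains along a reduced word of a regular $x\in W$. By Poincar\'e recurrence, every chamber $c$ admits $\gamma\in G$ and $n\geq1$ with $\delta(c,\gamma c)=x^n$.

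So regular elements always exist, and by Proposition~\ref{prop:closing} flat closing can fail only if the flat of every one of them is unbounded modulo $G$. Theorem~\ref{thm:bounded} rules this out by means of codistances. We do not know whether it can happen for an arbitrary non-uniform lattice, even in a product of two trees.
\end{remark}

\begin{thebibliography}{CRW14}
\bibitem[AB08]{AB08} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.
\bibitem[Bri99]{Bri99} M. R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999).
\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[Cam97]{Cam97} R. Camina, \emph{Subgroups of the Nottingham group}, J. Algebra 196 (1997).
\bibitem[CC15]{CC15} P.-E. Caprace and C. Ciobotaru, \emph{Gelfand pairs and strong transitivity for Euclidean buildings}, Ergodic Theory Dynam. Systems 35 (2015).
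\bibitem[CH09]{CH09} P.-E. Caprace and F. Haglund, \emph{On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings}, Canad. J. Math. 61 (2009); arXiv:math/0607741.
\bibitem[CRW14]{CRW14} P.-E. Caprace, C. D. Reid and G. A. Willis, \emph{Limits of contraction groups and the Tits core}, J. Lie Theory 24 (2014).
\bibitem[CR09]{CR09} P.-E. Caprace and B. R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. 176 (2009).
\bibitem[CR10]{CR10} P.-E. Caprace and B. R\'emy, \emph{Non-distortion of twin building lattices}, Geom. Dedicata 147 (2010); numbering as in arXiv:0908.3309.
\bibitem[CZ13]{CZ13} P.-E. Caprace and G. Zadnik, \emph{Regular elements in CAT(0) groups}, Groups Geom. Dyn. 7 (2013).
\bibitem[Cio14]{Cio14} C. Ciobotaru, \emph{The flat closing problem for buildings}, Algebr. Geom. Topol. 14 (2014); arXiv:1402.5554.
\bibitem[DMV12]{DMV12} A. Devillers, B. M\"uhlherr and H. Van Maldeghem, \emph{Codistances of 3-spherical buildings}, Math. Ann. 354 (2012).
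\bibitem[GR08]{GR08} S. Gaussent and G. Rousseau, \emph{Kac--Moody groups, hovels and Littelmann paths}, Ann. Inst. Fourier 58 (2008).
\bibitem[Gro93]{Gro93} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, 1993.
\bibitem[Har69]{Har69} G. Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969).
\bibitem[Kra09]{Kra09} D. Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009).
\bibitem[Mar25]{Mar25} B. Martelli, \emph{A 4-dimensional pseudo-Anosov homeomorphism}, arXiv:2511.10530.
\bibitem[Neu54]{Neu54} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).
\bibitem[PR72]{PR72} G. Prasad and M. S. Raghunathan, \emph{Cartan subgroups and lattices in semi-simple groups}, Ann. of Math. 96 (1972).
\bibitem[Rua01]{Rua01} K. Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata 84 (2001).
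\bibitem[Wil94]{Wil94} G. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. 300 (1994).
\end{thebibliography}

\end{document}
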